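\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, xcolor, a4wide, hyperref}
\usepackage[noabbrev,capitalise]{cleveref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\eqdef}{:=}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hor}{^{\rightarrow}}
\newcommand{\ver}{^{\uparrow}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A logarithmic singularity for $3$-stack sortable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
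We determine the order of the dominant singularity of the generating function of $3$-stack sortable permutations, and deduce that this series is not D-finite.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the \defn{stack sorting map}~$\mathsf{s}$, which fixes the empty word and sends a word~$LnR$ with distinct letters and largest letter~$n$ to~$\mathsf{s}(L)\,\mathsf{s}(R)\,n$.
A permutation is \defn{$k$-stack sortable} if its image under~$\mathsf{s}^k$ is the identity~\cite{West}.
We denote by~$w_n$ the number of $3$-stack sortable permutations of~$[n]$ (see \cref{table:values}), by~$W(t) \eqdef \sum_{n \ge 1} w_n t^n$ their generating function, and by~$1/\mu$ its radius of convergence.
We write $A \lesssim B$ when $A \le CB$ for a constant~$C$, and $A \asymp B$ when $A \lesssim B \lesssim A$.
Our goal is to establish the following two statements.

\begin{theorem}
\label{thm:singularity}
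The series~$W''$ converges at~$1/\mu$. As~$t \uparrow 1/\mu$ and as~$N \to \infty$,
\[
W''(1/\mu) - W''(t) \asymp \frac{1}{|\log(1-\mu t)|}
\qquad\text{and}\qquad
\sum_{n \ge N} n^2 \, w_n \, \mu^{-n} \asymp \frac{1}{\log N}.
\]
\end{theorem}

\begin{theorem}
\label{thm:nonDfinite}
The series~$W$ is not D-finite. Equivalently, the numbers~$w_n$ satisfy no nontrivial linear recurrence with polynomial coefficients. In particular, $W$ is transcendental.
\end{theorem}

\begin{table}[b]
\begin{tabular}{c|ccccccccc}
$k \backslash n$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ \\
\hline
$1$ & $1$ & $2$ & $5$ & $14$ & $42$ & $132$ & $429$ & $1430$ & $4862$ \\
$2$ & $1$ & $2$ & $6$ & $22$ & $91$ & $408$ & $1938$ & $9614$ & $49335$ \\
$3$ & $1$ & $2$ & $6$ & $24$ & $114$ & $606$ & $3494$ & $21426$ & $137901$
\end{tabular}
\medskip
\caption{The number of $k$-stack sortable permutations of~$[n]$. The first two rows have product formulas. By \cref{thm:nonDfinite}, the third has none.}
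\label{table:values}
\end{table}

These results matter for two reasons.
First, they decide whether the classical formulas for one and two passes have an analogue for three.
One pass gives the Catalan numbers~\cite{Knuth}, and two passes give~$\frac{2}{(n+1)(2n+1)} \binom{3n}{n}$, as conjectured in~\cite{West} and proved in~\cite{Zeilberger}.
For three passes, there is a description by decorated patterns~\cite{Ulfarsson} and a polynomial time counting algorithm~\cite{Defant}, and $W$ is known not to be rational~\cite{Bona}.
To our knowledge, even its transcendence was open.
Second, they identify the exponents in a conjecture of Defant, Elvey Price and Guttmann~\cite{DEG}, which is the closest earlier work.
These authors found a functional equation for~$W$, computed $1000$ terms, and conjectured a singularity of the form~$(1-\mu t)^\alpha \, |\log(1-\mu t)|^\beta$ with~$\mu \approx 9.699636$ and~$\alpha = 2.0 \pm 0.25$. Their data did not determine~$\beta$.
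\cref{thm:singularity} proves this behavior up to bounded factors,\footnote{We obtain neither an asymptotic equivalent of the individual numbers~$w_n$ nor a closed form for~$\mu$. See \cref{sec:questions}.} with~$\alpha = 2$ and~$\beta = -1$.

Our starting point is the analytic proof by Bostan, Chyzak and Pilaud~\cite{BCP} of a product formula for Tamari intervals, which specializes to the number of $2$-stack sortable permutations.
They solve a quadratic equation with one catalytic variable by the \defn{quadratic method}~\cite{GouldenJackson}: the discriminant is a square, so its roots are multiple.
The equation of~\cite{DEG} is quadratic too, but it has two catalytic variables.
The multiple root becomes a \defn{double curve}, and elimination no longer applies.
We show that multiplicity and positivity still determine the local shape of this curve, which in turn determines the singularity of~$W$.

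In \cref{sec:quadratic}, we introduce the discriminant and locate its critical point.
In \cref{sec:cube}, we show that the discriminant is a cube at leading order.
In \cref{sec:curve}, we describe the double curve and solve a linear problem along it.\footnote{Boundary value problems on the zero set of a kernel, and functions that agree along this set, are borrowed from the theory of quadrant walks~\cite{FIM, BBMR}. Here the kernel depends on the unknown series.}
We then prove \cref{thm:singularity,thm:nonDfinite} in \cref{sec:singularity}, and list some questions in \cref{sec:questions}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The quadratic method with two catalytic variables}
\label{sec:quadratic}

In this section, we complete the square in the equation of~\cite{DEG} (\cref{subsec:discriminant}) and find a point where the discriminant vanishes together with its first two derivatives (\cref{subsec:criticalPoint}).
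This equation is the only fact on permutations that we use.

\subsection{Kernel and discriminant}
\label{subsec:discriminant}

Set~$u \eqdef 1+x$ and~$v \eqdef 1+y$.
For a series~$U = \sum U_{i,j} x^i y^j$, let~$U\hor \eqdef U(x,0)$ and~$U\ver \eqdef U(0,y)$.
The symbol~$\preceq$ compares series coefficientwise.
Subscripts~$x,y$ and primes denote derivatives in the catalytic variables, and a dot denotes a derivative in~$t$.
Define
\[
\cB(U,V) \eqdef \frac{u}{x} (U - U\hor)(V - V\ver)
\quad\text{and}\quad
\Phi(U) \eqdef u^2v^2 + u y U + \frac{uv^2}{y} (U - U\hor) + \cB(U,U).
\]

\begin{theorem}[\cite{DEG}]
The unique series~$Q \in \mathbb{Z}[x,y][[t]]$ such that~$Q = t\,\Phi(Q)$ satisfies~$Q(t,0,0) = W(t)$.
\end{theorem}

Thus $Q = tu^2v^2 + 2t^2u^3v^3 + \cdots$.
By induction on~$n$, the coefficient of~$t^n$ has degree at most~$n+1$ in each of~$x$ and~$y$, and
\begin{equation}
\label{eq:divisible}
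Q/(u^2v^2) \succeq 0.
\end{equation}
We abbreviate~$f \eqdef Q\hor$, $g \eqdef Q\ver$, $p \eqdef Q - f$ and~$P \eqdef tu/x$, and we set
\[
\kappa_1 \eqdef tuv^2/y + P(Q-g),
\qquad
\kappa_2 \eqdef Pp,
\qquad
S \eqdef tuy + \kappa_1 + \kappa_2,
\qquad
K \eqdef 1-S.
\]
We call~$K$ the \defn{kernel}.
The differential~$\cL$ of~$t\Phi$ at~$Q$ preserves non-negativity of coefficients, and
\begin{equation}
\label{eq:linear}
U - \cL U = KU + \kappa_1 U\hor + \kappa_2 U\ver.
\end{equation}
The Laurent series~$S$ has non-negative coefficients and exponents at least~$-1$ in~$x$ and~$y$. Moreover,
\begin{equation}
\label{eq:lowerS}
S \succeq t(Q-W)
\qquad\text{and}\qquad
S \succeq t(2+x+y+1/y) + 2t^2y/x.
\end{equation}
As~$W = t + tQ_{0,1}$, the series~$S$ and~$Q$ converge at the same positive points.

Now let
\[
m \eqdef 2y+2+\frac1y,
\qquad
r \eqdef \frac12 \Big( \frac{x}{tu} - xm - f + g \Big),
\qquad
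\Pi \eqdef xuv^2 - f \Big( \frac{x}{tu} - xy \Big).
\]
Then~$K = 2P(r-p)$, and the equation~$Q = t\,\Phi(Q)$ reads~$p(2r-p) = \Pi$.
The \defn{discriminant} is therefore
\begin{equation}
\label{eq:discriminant}
\Delta \eqdef K^2 = 4P^2(r^2-\Pi) = D(t,x,y,f,g),
\end{equation}
where~$D$ is a Laurent polynomial which does not involve~$Q$.
Its partial derivatives in the last two arguments are
\begin{equation}
\label{eq:DfDg}
D_f = 2P(K+2\kappa_1)
\qquad\text{and}\qquad
D_g = 2P(K+2\kappa_2).
\end{equation}

\subsection{The critical point}
\label{subsec:criticalPoint}

We first check that no singularity occurs while the kernel is positive.

\begin{lemma}
\label{lem:extension}
If~$S(t,x,y) < 1$ with~$t,x,y > 0$, then~$Q$ converges in a neighborhood of~$(t,x,y)$.
\end{lemma}

\begin{proof}
For the norm~$\sum |U_{i,j}| x^i y^j$, the map~$\Phi$ is a continuous quadratic polynomial, and~$\|\cL\| \le S(t,x,y) < 1$ by~\eqref{eq:linear}.
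So for~$t' > t$ close to~$t$, the map~$t'\Phi$ preserves a small ball centered at~$Q(t)$.
Its iterates from~$Q(t)$ are thus bounded, and they dominate its iterates from~$0$, which increase to~$Q(t')$.
Hence~$Q$ converges at~$(t',x,y)$, and we conclude by the degree bound.
\end{proof}

Let~$\tau$ be the supremum of the~$t > 0$ such that~$S(t,x,y) < 1$ for some~$x,y > 0$.
For small~$t$, the map~$t\Phi$ preserves the unit ball of the above norm at~$(1,1)$, so that~$S(t,1,1) = O(t)$.
Together with~\eqref{eq:lowerS}, this gives~$0 < \tau \le 1/2$.
By \cref{lem:extension}, we have~$S(\tau,x,y) \ge 1$ for all~$x,y > 0$.
We will see in \cref{subsec:proofSingularity} that~$\tau = 1/\mu$.

\begin{proposition}
\label{prop:critical}
There are~$x_0,y_0 > 0$ such that, at~$(\tau,x_0,y_0)$,
\begin{enumerate}[(i)]
\item the series~$Q_x$, $Q_y$, $f'''$, $g'''$, $\dot f'$ and~$\dot g'$ converge,
\item $K = K_x = K_y = 0$, and the derivatives of~$\Delta$ of order at most~$2$ in~$x,y$ vanish.
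\end{enumerate}
\end{proposition}

\begin{proof}
Let~$\tau/2 \le t < \tau$.
By~\eqref{eq:lowerS}, the set~$\{S \le 1\}$ lies in a fixed compact subset of~$(0,\infty)^2$.
Being lower semicontinuous, $S$ attains its minimum at some~$(x_t,y_t)$.
There~$K > 0$, so all series are analytic by \cref{lem:extension}, and~$K_x = K_y = 0$.
We evaluate everything at this point, and all bounds below are uniform in~$t$.

Let~$\partial \eqdef x \, \partial/\partial x$.
As~$\partial S = 0$ and the exponents of~$S$ are at least~$-1$, we have~$\sum |i| S_{i,j} x^i y^j \le 2$.
So~$Q$ and~$\partial Q$ are bounded by~\eqref{eq:lowerS}.
The same property of the exponents gives~$\partial^2 K \le 0$, $\partial^3 K \le S$ and~$\partial \dot K \le \dot S$.
Since~$\partial K = 0$, we obtain
\[
\partial^2 \Delta = 2K \partial^2 K \le 0,
\qquad
\partial^3 \Delta = 2K \partial^3 K \le 2,
\qquad
\dot\Delta = -2K \dot S \le 0,
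\qquad
\partial \dot\Delta = 2K \partial \dot K \le -\dot\Delta.
\]
By the chain rule in~\eqref{eq:discriminant}, the four left hand sides are respectively~$D_f \partial^2 f$, $D_f \partial^3 f$, $D_f \dot f + D_g \dot g$ and~$D_f \partial \dot f$, plus terms involving only quantities bounded at an earlier step.
By~\eqref{eq:DfDg}, $D_f$ and~$D_g$ are bounded below by a positive constant.
This bounds successively $\partial^2 f$, $\partial^3 f$, $\dot f$ and~$\dot g$, and~$\partial \dot f$.
The same argument applies in~$y$.

Now let~$t \uparrow \tau$ along a sequence such that~$(x_t,y_t)$ converges to some~$(x_0,y_0)$.
Fatou's lemma gives~(i) and~$S(\tau,x_0,y_0) \le 1$.
Hence~$S(\tau,x_0,y_0) = 1$ and~$K(t,x_t,y_t) \to 0$.
The bound on third derivatives implies that the derivatives of~$f$ and~$g$ of order at most~$2$ converge to their values at the limit point, and so do those of~$\Delta$.
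In the variables~$(\log x, \log y)$, the Hessian of~$\Delta$ at~$(x_t,y_t)$ is~$2K \operatorname{Hess} K$, which is negative semidefinite.
In the limit, $\Delta$ thus vanishes with its gradient and has a negative semidefinite Hessian.
Since~$\Delta = K^2 \ge 0$ for~$x \le x_0$ and~$y \le y_0$, this Hessian is zero.
Finally, $K$ is~$C^1$ by~(i) and~$K^2$ vanishes to order~$3$, so~$K_x = K_y = 0$.
\end{proof}

From now on, $t = \tau$ unless stated otherwise.
We write~$U[X,Y] \eqdef U(x_0e^{-X}, y_0e^{-Y})$, where~$X$ and~$Y$ lie in the closed right half-plane~$\HH$.
Near the origin of~$\HH^2$, the kernel is~$C^1$ and the discriminant is~$C^3$.
Moreover, $S[X,Y] = \EE(e^{-XI-YJ})$ for a centered random vector~$(I,J)$ with~$I,J \ge -1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The discriminant is a cube}
\label{sec:cube}

We now identify the first nonzero term in the expansion of~$\Delta$.
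Its form follows from positivity (\cref{subsec:cubicForm}), while its non-degeneracy depends on the coefficients of the equation (\cref{subsec:nondegeneracy}).

\begin{proposition}
\label{prop:cube}
There are~$\gamma_1, \gamma_2 > 0$ such that~$\Delta[X,Y] = (\gamma_1X+\gamma_2Y)^3 + o(|X|^3+|Y|^3)$.
\end{proposition}

\subsection{The cubic form}
\label{subsec:cubicForm}

Let~$\Delta_3$ be the cubic Taylor form of~$\Delta[X,Y]$, and let~$\sigma \eqdef S-1$.
For real~$X,Y \ge 0$, the function~$\sigma$ is convex and equal to~$\sqrt{\Delta}$.

\begin{lemma}
We have~$\Delta_3 = (\gamma_1X+\gamma_2Y)^3$ for some~$\gamma_1,\gamma_2 \ge 0$.
\end{lemma}

\begin{proof}
We may assume that~$\Delta_3 \ne 0$.
Apply Montel's theorem to~$\delta^{-3/2}\sigma[\delta X, \delta Y]$ as~$\delta \to 0$.
It shows that~$\Delta_3$ has an analytic square root on the interior of~$\HH^2$, which is non-negative and convex on the positive quadrant.
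A non-real root of the real polynomial~$\Delta_3(1,\zeta)$ would be simple and would be the ratio~$Y/X$ at an interior point of~$\HH^2$, which is impossible.
So~$\Delta_3$ is a product of three real linear forms.

Take a point of the open quadrant where~$\Delta_3 > 0$, and a line through it along which the derivative of~$\Delta_3$ vanishes at this point.
Unless the three forms are constant on this line, $\log \Delta_3$ has a negative second derivative there, and so has~$\sqrt{\Delta_3}$.
By convexity, the three forms are thus proportional.
The signs come from~$\Delta_3 \ge 0$.
\end{proof}

\begin{lemma}
\label{lem:variance}
If~$\gamma_1\gamma_2 = 0$, then the second derivatives of~$Q$ in~$x,y$ converge at~$(x_0,y_0)$.
\end{lemma}

\begin{proof}
The mixed derivative~$\Delta_{XY}$ only involves~$f,f',g,g'$, so it is~$C^2$.
By assumption, it vanishes at the origin together with its gradient.
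Hence, for small~$X,Y \ge 0$,
\begin{align*}
\sigma[X,Y]^2 - \sigma[X,0]^2 - \sigma[0,Y]^2 & \lesssim XY(X^2+Y^2), \\
\sigma[X,0] + \sigma[0,Y] - \sigma[X,Y] = -\EE\big( (1-e^{-XI})(1-e^{-YJ}) \big) & \lesssim XY,
\end{align*}
where the second line holds since~$I$ and~$J$ are integrable and at least~$-1$.
Given a small~$\delta > 0$, choose~$X,Y$ with~$\sigma[X,0] = \sigma[0,Y] = \delta$.
As~$I$ and~$J$ are centered and not constant, $X,Y \lesssim \sqrt\delta$.
If~$XY/\delta$ were small, then~$\sigma[X,Y]^2/\delta^2$ would be at most close to~$2$ by the first line, and at least close to~$4$ by the second.
Thus~$XY \gtrsim \delta$, whence~$X \asymp Y \asymp \sqrt\delta$.
By Fatou's lemma, $I$ and~$J$ have finite variances, and we conclude by~\eqref{eq:lowerS}.
\end{proof}

\subsection{\cref{prop:cube} by elementary inequalities}
\label{subsec:nondegeneracy}

We assume that~$\gamma_1\gamma_2 = 0$ and derive a contradiction.
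In this subsection, all quantities are evaluated at~$(x,y) = (x_0,y_0)$.
Set
\[
\theta \eqdef \frac{1}{\tau u^2},
\qquad
k \eqdef \frac{1}{y^2} - 2,
\qquad
z \eqdef uv + \frac{f}{2},
\qquad
N \eqdef p_y,
\]
\[
A_0 \eqdef -r_{xx} = \frac{\theta}{u} + \frac{f''}{2},
\qquad
C_0 \eqdef -r_{yy} = \frac{x}{y^3} - \frac{g''}{2}.
\]
Note that~$r_{xy} = k/2$, $r_{xxy} = 0$, $r_{xyy} = -1/y^3$, $r_{xxx} = 3\theta/u^2 - f'''/2$ and~$\Pi_y = 2xz$.
Since~$r-p$ vanishes with its gradient,
\begin{equation}
\label{eq:drift}
r = p,
\qquad
2p_x = \theta - m - f',
\qquad
2N = xk + g'.
\end{equation}
The derivatives of~$r^2 - \Pi$ with respect to~$y$, $xy$, $yy$, $xxy$ and~$xyy$ vanish, the last two by assumption.
They give
\begin{gather}
pN = xz,
\qquad
2Np_x + pk = 2z + 2xz_x,
\qquad
pC_0 = N^2 - xu,
\label{eq:order2}
\\
NA_0 = kp_x - 2z_x - xf''/2,
\qquad
Nk = C_0p_x + p/y^3 + 1 + 2x.
\label{eq:order3}
\end{gather}
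By \cref{lem:variance}, the function~$r-p$ has a Hessian, with diagonal entries~$-A$ and~$-C$ and off-diagonal entry~$B$.
Here~$A = A_0(1+\zeta)$ with~$\zeta \ge 0$, and~$C \ge C_0$.
We compare the terms of bidegrees~$(2,2)$ and~$(3,1)$ in~$(r-p)^2 = r^2-\Pi$.
This is legitimate since the mixed derivative of the right hand side is~$C^2$, and it gives
\begin{align*}
AC + 2B^2 & = A_0C_0 + k^2/2 - 2p_x/y^3 - 2, \\
AB & = A_0k/2 - N\theta/u^2 + f''/2 + (N+x)f'''/6 \;\ge\; A_0(k/2-N/u).
\end{align*}
We now introduce the normalized quantities
\[
s \eqdef \frac{xp_x}{p},
\qquad
a \eqdef u(1-s),
\qquad
b \eqdef \frac{uxk}{2N} - x,
\qquad
e \eqdef \frac{xu}{N^2},
\qquad
h \eqdef \frac{u^2x^2A_0}{p}.
\]
From~\eqref{eq:drift} and~\eqref{eq:order2}, we get
\begin{equation}
\label{eq:normalized}
1-b = \frac{ug'}{2N} > 0,
\qquad
b-a = \frac{x(uf'-f)}{2z} \ge 0,
\qquad
\frac{pC_0}{N^2} = 1-e,
\qquad
e \le \frac{p}{vN}.
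\end{equation}
From~\eqref{eq:divisible}, we get~$p \ge u^2(g-W)$, $N \ge u^2g'$, $vg'' \ge g'$ and~$s \ge 2x/u$.
The last inequality yields~$1-a = us-x \ge s/2 > 0$.
We establish four more bounds.

\medskip\noindent
\emph{(a) $2a-1 \le h \le 2a(1-b)$. In particular, $a > 0$ and~$2ab \le 1$.}
By~\eqref{eq:drift},
\[
x^2\theta = 2(p-xp_x) - (g-W) - (xf'-f+W).
\]
Since~$xf'-f+W \le x^2f''/2$, we obtain~$h \ge 2a - u(g-W)/p \ge 2a-1$.
Next, multiplying the first equation of~\eqref{eq:order3} by~$u^2x^2/(pN)$ gives~$h \le 2(u-a)(b+x) - 2u(b-a+x) = 2a(1-b)$.

\medskip\noindent
\emph{(b) $e \le 1/5$ and~$y < 0.394$.}
We have~$C_0p_x \ge -us > -u$, so that~$p/y^3 \le Nk$ by~\eqref{eq:order3}.
Thus~$k > 0$, and~$e \le y(1-2y^2)/(1+y) \le 1/5$ by~\eqref{eq:normalized}.
Moreover, $(xk)^2 = (2N-g')^2 \ge 4N(N-g') \ge 4N^2x/u$.
Hence~$k^2 \ge 4/e \ge 20$, which bounds~$y$.

\medskip\noindent
\emph{(c) $b-a \le (1-a)/4$.}
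Let~$q(x) \eqdef Q_y(x,0)$.
The functional equation at~$y = 0$ reads~$f = \tau u(u+q)$, so that~$uf'-f = (1+q')/\theta$.
We have~$\theta \ge m$ by~\eqref{eq:drift}, and~$p_x \ge q'(v^2-1)/2$ by~\eqref{eq:divisible}.
Also~$x/z \le s/(2v)$ and~$xp_x/z = sx/N \le 2s/k$.
Therefore
\[
2(b-a) \le s \Big( \frac{1}{2mv} + \frac{4}{mk(v^2-1)} \Big) \le s \Big( \frac{1}{14.8} + \frac{4}{22} \Big) \le \frac{s}{4} \le \frac{1-a}{2}.
\]
Here we used that~$mv \ge 7.4$ for all~$y > 0$, and that~$mk(v^2-1)$ is decreasing on~$(0,0.394]$ and exceeds~$22$ at~$0.394$.

\medskip\noindent
\emph{(d) $b \ge 2/3$ and~$a \ge 0.59$.}
Substitute~$1/y^3 = (C_0+g''/2)/x$ in the second equation of~\eqref{eq:order3} and multiply by~$e$.
This gives~$2b = 2 - a - e(1-a) + upg''/(2N^2)$.
The last term is at least~$e(1-b)$, by~$vg'' \ge g'$ and~\eqref{eq:normalized}.
Thus~$2(1-b) \le a + e(b-a) \le b$, which proves the first claim.
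By~(b) and~(c), it also gives~$2(1-a) \le a + 0.55(1-a)$, which proves the second.

\medskip
Since~$(k/2-N/u)\,ux/N = b > 0$, the two relations on~$A,B,C$ imply
\[
A_0C_0\zeta + \frac{2(k/2-N/u)^2}{(1+\zeta)^2} \le \frac{k^2}{2} - \frac{2p_x}{y^3} - 2.
\]
Multiplying by~$(ux/N)^2$ and eliminating~$1/y^3$ with~\eqref{eq:order3}, we obtain
\begin{equation}
\label{eq:impossible}
h(1-e)\zeta + \frac{2b^2}{(1+\zeta)^2} \le 2(a+b-1)^2 + 2ea(1-a).
\end{equation}
As~$2/(1+\zeta)^2 \ge \max(0, 1-\zeta/2)$, the left hand side is at least~$\min(b^2, 2h(1-e))$, and hence at least~$2\min\big(\tfrac29, \tfrac45(2a-1)\big)$.

For the right hand side, note that~$a+b-1 > 0$.
It is at most~$(7a-3)/4$ by~(c).
When~$a \ge 2/3$, it is at most~$a + 1/(2a) - 1 \le 5/12$, because~$a \le b \le 1/(2a)$.
So the right hand side is at most~$2\chi(\min(a,2/3))$, where~$\chi(a) \eqdef (7a-3)^2/16 + a(1-a)/5$.
The function~$\chi$ is convex, with~$\chi(0.59) < 0.13$ and~$\chi(2/3) < 0.22$.
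It is thus smaller than both~$\frac29$ and~$\frac45(2a-1)$ on~$[0.59, 2/3]$.
This contradicts~\eqref{eq:impossible} and proves \cref{prop:cube}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The double curve}
\label{sec:curve}

In this section, we apply the quadratic method: the discriminant and its gradient vanish wherever the kernel does.
This gives the shape of the curve~$K = 0$ (\cref{subsec:shape}), and then an approximate solution of the linear problem~\eqref{eq:linear} (\cref{subsec:Poisson}).
We rescale~$X$ and~$Y$ so that~$\gamma_1 = \gamma_2 = 1$, and we set~$Z \eqdef X+Y$.

\subsection{A logarithmic cusp}
\label{subsec:shape}

The function~$f[X]$ is the Laplace transform of a positive measure with a finite third moment, and so is~$g[Y]$.
Subtracting their cubic Taylor polynomials in~\eqref{eq:discriminant}, we get
\begin{equation}
\label{eq:gradient}
\Delta_X = 3Z^2 + 3X^2b_1(X) + E_1
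\qquad\text{and}\qquad
\Delta_Y = 3Z^2 + 3Y^2b_2(Y) + E_2.
\end{equation}
Here~$E_j = O(|X|^3+|Y|^3)$ and~$\nabla E_j = O(|X|^2+|Y|^2)$, while
\[
b_j(X) = \int \eta(sX) \, \nu_j(ds)
\qquad\text{with}\qquad
\eta(z) \eqdef \frac{1-z+z^2/2-e^{-z}}{z^2} = \int_0^1 (1-s)(1-e^{-sz}) \, ds,
\]
for some nonzero finite positive measures~$\nu_1, \nu_2$ on~$(0,\infty)$.
The integral expression shows that~$\eta$ maps the first quadrant to itself and only vanishes at~$0$ in~$\HH$.
The closed expression then shows that, on~$\HH$,
\[
|\eta(z)| \asymp \min(1,|z|)
\qquad\text{and}\qquad
|z\eta'(z)| \lesssim \min(|z|,1/|z|) \asymp \im\eta(i|z|).
\]
For~$\xi > 0$, let~$a_j(\xi) \eqdef \arg b_j(i\xi) \in [0,\pi/2]$.
It follows that~$b_j(0) = 0$, that
\begin{equation}
\label{eq:bernstein}
|b_j(X)| \asymp b_j(|X|)
\qquad\text{and}\qquad
|Xb_j'(X)/b_j(X)| \lesssim a_j(|X|),
\end{equation}
and that~$b_j(\xi)$ and~$a_j(\xi)$ change by bounded factors when~$\xi$ does.
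Define~$\ell(\xi) \eqdef \pi/\log(1/|\xi|)$, abbreviated to~$\ell$.

\begin{proposition}
\label{prop:curve}
For small real~$\xi \ne 0$, the kernel vanishes at a point~$[X,Y] = [i\xi, Y(\xi)]$, where~$Y(\xi)$ is~$C^1$ and~$Y(-\xi) = \overline{Y(\xi)}$.
As~$\xi \to 0$,
\[
Z \sim |\xi|\ell,
\qquad
\Delta_{YY} \sim 6Z,
\qquad
dY/dX \to -1.
\]
Moreover, $b_j(X) \sim \ell(|X|)^2$ and~$Xb_j'(X) = o(b_j(X))$ as~$X \to 0$ in~$\HH$.
\end{proposition}

\begin{proof}
If~$|x| = x_0$ and~$x \ne x_0$, then~$|S| < 1$ on~$|y| = y_0$ by~\eqref{eq:lowerS}.
By Rouch\'e's theorem, $y - yS$ has a unique root with~$|y| < y_0$, which depends continuously on~$x$.
At~$x = x_0$, the function~$yS/y_0$ of~$y/y_0$ is a nonlinear probability generating function of mean~$1$, so the only root in the closed disk is~$y_0$.
This defines~$Y(\xi)$, with~$\re Y(\xi) > 0$ and~$Y(\xi) \to 0$.
By symmetry, we take~$\xi > 0$.
\cref{prop:cube} gives~$Z = o(\xi)$.
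Since~$\Delta = K^2$ has a zero gradient at this point, \eqref{eq:gradient} gives
\begin{equation}
\label{eq:double}
Z^2 = -X^2b_1(X) + O(\xi^3) = -Y^2b_2(Y) + O(\xi^3).
\end{equation}

We first show that the error terms are negligible.
By~\eqref{eq:gradient}, \eqref{eq:bernstein} and~\eqref{eq:double},
\[
\Delta_{YY} = 6Z + O(\xi b_2(\xi) + \xi^2) = 6Z + o(|Z|) + O(\xi^2).
\]
Taylor's formula at the double root thus yields~$|\Delta[i\xi,-i\xi]| \lesssim |Z|^2(|Z|+\xi^2)$.
On the other hand, $\re K[i\xi,-i\xi] \gtrsim \xi^2$ by~\eqref{eq:lowerS}, so that~$|\Delta[i\xi,-i\xi]| \gtrsim \xi^4$.
Hence~$|Z| \gtrsim \xi^{4/3}$.
We conclude that~$\Delta_{YY} \sim 6Z$, and that the relative error in~\eqref{eq:double} is~$O(\delta)$ with~$\delta \eqdef \xi/b_1(\xi) \lesssim \xi^{1/3}$.
The implicit function theorem applied to~$\Delta_Y = 0$ shows that~$Y(\xi)$ is~$C^1$, with~$dY/dX = -\Delta_{XY}/\Delta_{YY} \to -1$.

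Since~$\re Z > 0$, we can rewrite~\eqref{eq:double} as
\[
Z = \xi \sqrt{b_1(i\xi)} \, (1+O(\delta))
\qquad\text{and}\qquad
b_1(i\xi)/b_2(Y) = (1+iZ/\xi)^2 (1+O(\delta)).
\]
By~\eqref{eq:bernstein}, we have~$\log b_2(Y) = \log b_2(-i\xi) + o(a_2(\xi))$.
Taking arguments, we obtain
\begin{equation}
\label{eq:arguments}
a_1(\xi) + (1+o(1)) \, a_2(\xi) = (2+o(1)) \re\sqrt{b_1(i\xi)} + O(\delta).
\end{equation}
As~$a_1$ and~$a_2$ are non-negative, they both tend to~$0$.
By~\eqref{eq:bernstein}, we get~$Xb_j'(X) = o(b_j(X))$.
So~$b_j$ is slowly varying, and~$b_j(X) \sim b_j(|X|) \sim b_1(|X|)$.
In particular~$\delta = \xi^{1-o(1)}$, and~\eqref{eq:arguments} becomes~$a_1 + a_2 \sim 2\sqrt{b_1}$.

Finally, Cauchy's theorem for~$b_j(X)/X$ on a quarter disk gives
\[
\int_0^\xi \im b_j(is) \, \frac{ds}{s} = \int_0^{\pi/2} \re b_j(\xi e^{i\phi}) \, d\phi \sim \frac{\pi}{2} \, b_1(\xi).
\]
Summing over~$j$, we see that~$G(\xi) \eqdef \int_0^\xi b_1(s)^{3/2} \, ds/s$ satisfies~$G \sim \frac{\pi}{2} b_1$.
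Thus~$\xi G' \sim (2G/\pi)^{3/2}$, which integrates to~$b_1 \sim \ell^2$.
\end{proof}

Fix a small~$\rho > 0$, and let~$\Gamma$ be the curve~$[i\xi, Y(\xi)]$ for~$|\xi| \le \rho$, oriented by increasing~$\xi$, with~$Y(0) = 0$.
Define
\[
\varphi_1(X) \eqdef X\sqrt{b_1(X)}
\qquad\text{and}\qquad
\varphi_2(Y) \eqdef Y\sqrt{b_2(Y)}.
\]
As~$\varphi_j'(X) \sim \ell(|X|)$, these maps are injective near~$0$ in~$\HH$, and they take no negative value.
For small~$\lambda > 0$, we denote by~$X_\lambda$ and~$Y_\lambda$ the positive numbers with~$\varphi_1(X_\lambda) = \varphi_2(Y_\lambda) = \lambda$.

Along~$\Gamma$, set~$\omega \eqdef |\varphi_1| \sim |\xi|\ell$, and note that~$|\lambda \pm \varphi_1| \asymp \lambda + \omega$.
By~\eqref{eq:gradient}, the difference~$\varphi_1^2 - \varphi_2^2$ is~$O(|\xi|^3)$ along~$\Gamma$, with derivative~$O(\xi^2)$.
Hence the two maps are almost opposite there:
\begin{equation}
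\label{eq:gluing}
\varphi_2 = -\varphi_1 \big( 1+O(\omega^{4/5}) \big)
\qquad\text{and}\qquad
d\varphi_2 = -d\varphi_1 \big( 1+O(\omega^{4/5}) \big).
\end{equation}
We close the projections of~$\Gamma$ on the $X$-plane and on the $Y$-plane by arcs of circles in~$\HH$ centered at~$0$.
This gives two counterclockwise contours~$\Gamma_1$ and~$\Gamma_2$.
The first runs along~$\Gamma$ backwards and the second forwards.

\subsection{A Poisson formula}
\label{subsec:Poisson}

On~$\Gamma$, the term~$KU$ disappears from~\eqref{eq:linear}.
The next statement recovers the size of~$U\hor$ and~$U\ver$ from the remaining terms.

\begin{proposition}
\label{prop:Poisson}
Let~$F(x)$ and~$G(y)$ be series with non-negative coefficients, converging at~$x_0$ and~$y_0$ respectively.
Let~$\Sigma \eqdef \kappa_1F + \kappa_2G$ on~$\Gamma$, and set
\[
\|\Sigma\| \eqdef \int_\Gamma |\Sigma| \, |d\varphi_1|
\qquad\text{and}\qquad
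M(\lambda) \eqdef \lambda \big( \kappa_1[0,0] \, F[X_\lambda] + \kappa_2[0,0] \, G[Y_\lambda] \big).
\]
There is~$\lambda_0 > 0$ such that, uniformly in~$F$, $G$ and~$0 < \lambda \le \lambda_0$,
\[
M(\lambda) = \frac{1}{i\pi} \int_\Gamma \Sigma \, \frac{\lambda^2 \, d\varphi_1}{\lambda^2-\varphi_1^2} + O\big( \lambda^{1/2} \|\Sigma\| \big).
\]
In particular, $M(\lambda) \lesssim \|\Sigma\|$.
\end{proposition}

\begin{proof}
Let~$M^* \eqdef \sup_{\lambda' \le \lambda} M(\lambda')$, which is finite.
Since the coefficients are non-negative,
\[
|F[X]| \lesssim M^* \big( 1/\lambda + 1/\varphi_1(\re X) \big)
\qquad\text{and}\qquad
|G[Y]| \lesssim M^* \big( 1/\lambda + 1/\varphi_2(\re Y) \big).
\]
On~$\Gamma$, we have~$\re Y \sim \omega$, so that~$|G| \lesssim M^*(1/\lambda + \omega^{-5/4})$.
We also have~$|F| \lesssim |\Sigma| + |G|$ there.
Set~$\Theta(X) \eqdef 1+X^2/\rho^2$.
By the residue theorem,
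\[
\lambda \, \Theta(X_\lambda) F[X_\lambda] = \frac{-1}{i\pi} \oint_{\Gamma_1} \Theta F \, \frac{\lambda^2 \, d\varphi_1}{\lambda^2-\varphi_1^2}
\qquad\text{and}\qquad
\lambda \, G[Y_\lambda] = \frac{-1}{i\pi} \oint_{\Gamma_2} G \, \frac{\lambda^2 \, d\varphi_2}{\lambda^2-\varphi_2^2}.
\]
The two arcs of circles contribute~$O(\lambda M^*)$.
Indeed, $|\Theta| \lesssim \re X$ on the first arc, and the second arc stays away from the imaginary axis.
Along~$\Gamma$, both~$\Theta$ and~$\kappa_j/\kappa_j[0,0]$ are~$1+O(|\xi|)$.
Adding the two formulas with weights~$\kappa_j[0,0]$ and using~\eqref{eq:gluing}, we thus get the integral of the statement, up to an error of order
\[
\lambda M^* + \int_\Gamma \omega^{3/4} \big( |\Sigma|+|G| \big) \frac{\lambda^2 \, |d\varphi_1|}{\lambda^2+\omega^2} \lesssim \lambda^{1/2} \big( \|\Sigma\| + M^* \big).
\]
The integral of the statement is~$O(\|\Sigma\|)$.
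Taking the supremum over~$\lambda \le \lambda_0$ for a small enough~$\lambda_0$, we get~$M^* \lesssim \|\Sigma\|$, and the result follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The singularity}
\label{sec:singularity}

We finally let~$t$ vary.
We estimate the first derivative of~$Q$ on the double curve (\cref{subsec:firstDerivative}).
Its square is the source term in the equation for the second derivative, from which we derive \cref{thm:singularity} (\cref{subsec:proofSingularity}) and then \cref{thm:nonDfinite} (\cref{subsec:proofNonDfinite}).

\subsection{The first derivative}
\label{subsec:firstDerivative}

Let~$H \eqdef \dot Q(\tau)$, so that~$H\hor = \dot f$ and~$H\ver = \dot g$.

\begin{proposition}
\label{prop:firstDerivative}
For small~$Y > 0$, we have~$H[0,Y] \lesssim \ell(Y)/\sqrt{Y}$.
Along~$\Gamma$, we have~$H^2 \sim c_1 \ell/|\xi|$ as~$\xi \to 0$, for some~$c_1 > 0$.
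\end{proposition}

\begin{proof}
For~$t < \tau$, \eqref{eq:linear} gives~$K\dot Q = Q/t - \kappa_1\dot f - \kappa_2\dot g$.
At~$[0,Y]$, the right hand side remains bounded as~$t \uparrow \tau$, while~$K$ has a nonzero limit.
So~$H[0,Y]$ is finite, and~$H$ converges absolutely whenever~$\re Y > 0$.
There we have
\begin{equation}
\label{eq:dotDelta}
\dot\Delta = -2K\dot S
\qquad\text{with}\qquad
\dot S = S/\tau + P(2H - \dot f - \dot g).
\end{equation}
The function~$\dot\Delta = D_t + D_f\dot f + D_g\dot g$ is~$C^1$ near the origin of~$\HH^2$, with a bounded mixed derivative.
It vanishes on~$\Gamma$, hence at the origin.
Setting~$\psi_1(X) \eqdef \dot\Delta[X,0]$ and~$\psi_2(Y) \eqdef \dot\Delta[0,Y]$, we thus have~$\psi_1 + \psi_2 = O(\xi^2)$ on~$\Gamma$.
The functions~$h_j \eqdef \psi_j/\varphi_j$ grow at most logarithmically at~$0$, and~$h_1 - h_2 = O(\omega^{3/4})$ on~$\Gamma$ by~\eqref{eq:gluing}.
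By Cauchy's formula,
\[
2i\pi \, h_2(Y_\lambda)
= \oint_{\Gamma_2} h_2 \Big( 1 + \frac{\lambda}{\varphi_2-\lambda} \Big) \frac{d\varphi_2}{\varphi_2}
+ \oint_{\Gamma_1} h_1 \Big( 1 - \frac{\lambda}{\varphi_1+\lambda} \Big) \frac{d\varphi_1}{\varphi_1}.
\]
Group the two integrands along~$\Gamma$, and use~\eqref{eq:gluing}.
The terms without~$\lambda$ give a convergent integral.
The others give~$O\big( \lambda + \int_0^1 \omega^{-1/4} \lambda \, d\omega/(\lambda+\omega) \big) = O(\lambda^{3/4})$.
Hence there is a constant~$c$ such that~$\psi_2(Y) = c\,\varphi_2(Y) + O(Y^{7/4})$ for~$Y > 0$.

Now~$-K[0,Y] \sim Y^{3/2}$ and~$\dot S[0,Y] \ge 1/\tau$, so that~$\psi_2(Y) \gtrsim Y^{3/2}$ by~\eqref{eq:dotDelta}.
This forces~$c > 0$.
Therefore~$\psi_2(Y) \sim cY\ell(Y)$, and~\eqref{eq:dotDelta} gives the first claim.

Since~$\dot g \succeq 0$ and~$\psi_2'(0) = 0$, we can write~$\psi_2'(Y) = \int (1-e^{-sY}) \, \nu(ds) + O(|Y|)$ for a finite positive measure~$\nu$.
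The monotone density theorem and Karamata's Tauberian theorem~\cite[Sect.~1.7]{BGT} give~$\nu(s,\infty) \sim c\pi/\log s$.
On~$\Gamma$, we have~$|Y| \sim |\xi|$ and~$\re Y \sim |\xi|\ell$.
The range~$s \le \ell/|\xi|$ contributes~$O(\ell^2)$ to the integral.
The range~$\ell/|\xi| < s \le \ell^{-3}/|\xi|$ has mass~$o(\ell)$.
Beyond it, $e^{-sY} = o(1)$.
Thus~$\dot\Delta_Y = \psi_2'(Y) + O(|\xi|) \sim c\ell$ on~$\Gamma$.
As~$K = 0$ there, we have~$\dot\Delta_Y = -2K_Y\dot S$ and~$\Delta_{YY} = 2K_Y^2$.
By \cref{prop:curve}, we get~$\dot S^2 = \dot\Delta_Y^2/(2\Delta_{YY}) \sim c^2\ell/(12|\xi|)$.
We conclude since~$\dot S = 2PH + O(1)$.
\end{proof}

\subsection{\cref{thm:singularity} by a second divided difference}
\label{subsec:proofSingularity}

For~$t = \tau - \eps$ with~$\eps > 0$ small, set
\[
L \eqdef \log\frac1\eps,
\qquad
R \eqdef \frac{Q(\tau)-Q(t)}{\eps},
\qquad
T_\eps \eqdef \frac{H-R}{\eps},
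\qquad
\Sigma_\eps \eqdef \frac1\eps \Big( \frac{Q(\tau)}{\tau} - \frac{Q(t)}{t} \Big) + \tau\cB(R,R).
\]
These three series have non-negative coefficients.
As~$\eps \downarrow 0$, they increase coefficientwise to~$H$, to~$T_0 \eqdef \ddot Q(\tau)/2$, and to a series~$\Sigma_0$.
Expanding~$\Phi$ at~$Q(\tau)$ gives~$R - \cL R = Q(t)/t - \eps\tau\cB(R,R)$, while~$H - \cL H = Q(\tau)/\tau$.
Therefore
\begin{equation}
\label{eq:T}
T_\eps - \cL T_\eps = KT_\eps + \kappa_1T_\eps\hor + \kappa_2T_\eps\ver = \Sigma_\eps.
\end{equation}
Note that~$T_\eps \preceq H/\eps$.
In particular, $T_\eps\hor$ and~$T_\eps\ver$ converge at~$x_0$ and~$y_0$.

\begin{lemma}
\label{lem:source}
Uniformly in~$\eps > 0$, we have~$T_\eps\hor[X] \lesssim 1/\varphi_1(X)$ and~$T_\eps\ver[Y] \lesssim 1/\varphi_2(Y)$ for small~$X,Y > 0$. Moreover, on~$\Gamma$,
\[
|\Sigma_0| + |\Sigma_\eps| \lesssim \frac{\ell}{|\xi|},
\qquad
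|\Sigma_\eps| \lesssim \frac{L}{\sqrt\eps},
\qquad
|\Sigma_0-\Sigma_\eps| \lesssim \frac{\eps}{(|\xi|\ell)^3}.
\]
\end{lemma}

\begin{proof}
As~$R \preceq H$, \cref{prop:firstDerivative} gives~$|R|^2 + |H|^2 \lesssim \ell/|\xi|$ as soon as~$\re Y \gtrsim |\xi|\ell$.
This proves the first bound on~$\Gamma$.
Hence~$\|\Sigma_\eps\| \lesssim \int_0^\rho \ell^2 \, d\xi/\xi < \infty$, and \cref{prop:Poisson} applied to~\eqref{eq:T} gives the bounds on~$T_\eps\hor$ and~$T_\eps\ver$.

Since~$\dot f'$ converges at~$x_0$, we have~$T_\eps\hor[0] \lesssim T_\eps\hor[X] + X/\eps$.
Taking~$X = \sqrt\eps$ gives~$T_\eps\hor[0] \lesssim L/\sqrt\eps$, and similarly for~$T_\eps\ver[0]$.
By~\eqref{eq:T}, this proves the second bound on~$\Gamma$.

For the third, fix~$X = i\xi$ and consider the circle~$|Y-Y(\xi)| = |Z|/2$, where~$Z = i\xi + Y(\xi)$.
On this circle and at its center, $\re Y \gtrsim |\xi|\ell$, so that~$|\Sigma_\eps| + |T_\eps\ver| \lesssim 1/(|\xi|\ell^2)$.
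By~\eqref{eq:T} at the center, $|T_\eps\hor[i\xi]|$ satisfies the same bound.
Since~$\Delta_{YY} \sim 6Z$ at the center and~$\Delta_{YYY} \to 6$, Taylor's formula gives~$|K| \gtrsim (|\xi|\ell)^{3/2}$ on the circle.
By~\eqref{eq:T} and the maximum principle, $|T_\eps| \lesssim |\xi|^{-5/2}\ell^{-7/2}$ at the center.
We conclude using~$H-R = \eps T_\eps$ and the bilinearity of~$\cB$.
\end{proof}

In particular, $W''(\tau)$ is finite.
So are all coefficients of~$T_0$, because any non-negative series with~$U \succeq \cL U$ satisfies
\begin{equation}
\label{eq:irreducible}
U_{i,j} \ge \tau U_{i,j+1}
\qquad\text{and}\qquad
U_{i,j+1} \ge 2\tau^2 U_{i+1,j}.
\end{equation}
We now estimate~$U \eqdef T_0 - T_\eps$, which is non-negative and satisfies~$U - \cL U = \Sigma_0 - \Sigma_\eps \succeq 0$.

\begin{lemma}
\label{lem:constantTerm}
As~$\eps \to 0$, we have~$U_{0,0} \asymp 1/L$.
\end{lemma}

\begin{proof}
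Apply \cref{prop:Poisson} to~$T_{\eps'} - T_\eps$ and let~$\eps' \downarrow 0$.
By monotone and dominated convergence, its conclusion holds for~$F = U\hor$, $G = U\ver$ and~$\Sigma = \Sigma_0 - \Sigma_\eps$.

Set~$\xi_\pm \eqdef \sqrt\eps \, L^{\pm2}$, and recall that~$d\varphi_1 \sim i\ell \, d\xi$.
The three bounds of \cref{lem:source} give respectively
\[
\int_{\xi_- \le |\xi| \le \xi_+} |\Sigma| \, |d\varphi_1| \lesssim \frac{\log L}{L^2},
\qquad
\int_{|\xi| \le \xi_-} |\Sigma_\eps| \, |d\varphi_1| \lesssim \frac{1}{L^2},
\qquad
\int_{|\xi| \ge \xi_+} |\Sigma| \, |d\varphi_1| \lesssim \frac{1}{L^2}.
\]
What remains is~$\Sigma_0$ on the range~$|\xi| \le \xi_-$.
There~$\Sigma_0 \sim PH^2 \sim c_1 P[0,0] \, \ell/|\xi|$ by \cref{prop:firstDerivative}, and~$\int_0^{\xi_-} \ell^2 \, d\xi/\xi \sim 2\pi^2/L$.
Consequently~$\|\Sigma\| \lesssim 1/L$, and for each fixed~$\lambda \le \lambda_0$,
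\[
L \, M(\lambda) = 4\pi c_1 P[0,0] + O(\lambda^{1/2}) + o(1).
\]
This gives~$U_{0,0} \lesssim 1/L$.

For the lower bound, fix~$\lambda$ so small that~$M(\lambda) \gtrsim 1/L$ for all small~$\eps$.
Since~$M(\lambda/2) \lesssim 1/L$, the terms of degree at least~$d$ in~$U\hor$ and~$U\ver$ contribute~$O(e^{-cd}/L)$ to~$M(\lambda)$, for some~$c > 0$.
For a large fixed~$d$, the terms of degree less than~$d$ thus contribute~$\gtrsim 1/L$.
Each of them is~$O(U_{0,0})$ by~\eqref{eq:irreducible}.
\end{proof}

\begin{proof}[Proof of \cref{thm:singularity}]
Let~$\delta \eqdef \eps/\tau$.
We have
\begin{align*}
U_{0,0} & = \sum_{n \ge 3} w_n\tau^{n-2} \sum_{j=0}^{n-2} (n-1-j) \big( 1-(1-\delta)^j \big), \\
W''(\tau) - W''(t) & = \sum_{n \ge 3} n(n-1) \, w_n\tau^{n-2} \big( 1-(1-\delta)^{n-2} \big).
\end{align*}
Both are of the same order as~$\sum_n n^2w_n\tau^n \min(1,n\delta)$, which is therefore of order~$1/\log(1/\delta)$ by \cref{lem:constantTerm}.
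So~$W$ converges at~$\tau$ and is not analytic there.
Thus~$\tau = 1/\mu$, and the first estimate follows.
Taking~$\delta = 1/N$ gives the upper bound in the second estimate.
Taking~$\delta = 1/N^2$ gives the lower bound, since the terms with~$n < N$ then contribute~$O(1/N)$.
\end{proof}

\subsection{\cref{thm:nonDfinite} by $G$-functions}
\label{subsec:proofNonDfinite}

We use the following consequence of theorems of Chudnovsky--Andr\'e and Katz, for which we refer to~\cite[Sect.~2.2]{BRS}.
If a D-finite series has integer coefficients and a positive radius of convergence, then its minimal differential equation has only regular singular points, with rational exponents.
The obstruction below, a negative power of a logarithm, also occurs for spanning forests of planar maps~\cite{BMC}.

\begin{proof}[Proof of \cref{thm:nonDfinite}]
Assume that~$W$ is D-finite.
Then~$W''(\tau) - W''(\tau-\eps)$ is a finite sum of terms~$\eps^\alpha (\log\eps)^k A(\eps)$ with~$\alpha \in \mathbb{Q}$, $k \in \mathbb{N}$ and~$A$ analytic at~$0$.
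Being nonzero, it is equivalent to a constant times~$\eps^\alpha |\log\eps|^k$ for one such pair~$(\alpha,k)$.
It is therefore not of order~$1/|\log\eps|$, which contradicts \cref{thm:singularity}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further questions}
\label{sec:questions}

By \cref{thm:singularity}, an estimate~$w_n \asymp \mu^n n^{-a} (\log n)^{-b}$ can only hold with~$a = 3$ and~$b = 2$.
We expect that~$w_n \sim c \, \mu^n/(n^3 \log^2 n)$ for some~$c > 0$, but we have not proved it.
We also do not know whether~$\mu$ is algebraic, nor whether~$W$ satisfies a nonlinear algebraic differential equation.

With one catalytic variable, positive polynomial equations have algebraic solutions~\cite{BMJ}, and the nonlinear ones typically have coefficients of order~$\mu^n n^{-5/2}$~\cite{DNY}.
Outside \cref{subsec:nondegeneracy}, our argument mostly relies on positivity and on the shape of~\eqref{eq:linear} and~\eqref{eq:discriminant}.
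It would be interesting to know which quadratic equations with two catalytic variables satisfy \cref{prop:cube}, and what happens for the others.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
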